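\documentclass[a4paper]{llncs}

\usepackage{amssymb,amsmath}
\usepackage{booktabs}
\usepackage{cite}

\newcommand{\A}{\mathfrak A}
\newcommand{\B}{\mathfrak B}
\renewcommand{\L}{{\boldsymbol{L}}}
\newcommand{\lang}{\mathcal L}
\newcommand{\GG}{\mathcal G}
\newcommand{\CC}{\mathcal C}
\newcommand{\Sys}{\mathcal S}
\newcommand{\HH}{\mathbf H}
\newcommand{\Gpi}{\mathbf G_\pi}
\newcommand{\Z}{\mathbb Z}
\newcommand{\FO}{\mathsf{FO}}
\newcommand{\MOD}{\mathsf{MOD}}
\newcommand{\PSpace}{\ensuremath{\textsc{PSpace}}}
\newcommand{\NL}{\ensuremath{\textsc{NL}}}
\newcommand{\bh}{\mathsf b}
\newcommand{\blr}{\mathsf{lr}}
\newcommand{\brl}{\mathsf{rl}}
\newcommand{\bll}{\mathsf{ll}}
\newcommand{\brr}{\mathsf{rr}}

\title{Deciding Definability of Regular Languages\\ in FO with Arbitrary Group Quantifiers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\maketitle

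\begin{abstract}
Recognising $\FO(<)$-, $\FO(<,\equiv)$- and $\FO(<,\MOD)$-definability of the language of a DFA is known to be \PSpace-complete. We classify this problem for all extensions of $\FO(<)$ and $\FO(<,\equiv)$ by quantifiers over finite groups. It is trivial, \NL-complete, \PSpace-hard, or neither in \NL{} nor \PSpace-hard, and we determine exactly when each case occurs, without any complexity-theoretic assumption. In particular, it is \PSpace-hard for every such extension of $\FO(<,\MOD)$ that misses some regular language, but \NL-complete for counting modulo odd numbers. The classification follows from results on the languages whose syntactic monoids have all their groups in a given variety. Our lower bounds hold for minimal DFAs over two letters, and our \PSpace{} upper bounds for 2NFAs.
\end{abstract}

\section{Introduction}

This paper determines how the cost of recognising first-order definability of a regular language depends on the quantifiers that the logic provides. The subject originates in the work of Sch\"utzenberger~\cite{Sch65} and McNaughton and Papert~\cite{MP71}, by which a regular language is $\FO(<)$-definable iff every group in its syntactic monoid is trivial. The logic $\FO(<,\MOD)$ with modular counting quantifiers corresponds in the same way to solvable groups~\cite{STT95}. More generally, the logic $\FO(<,\GG)$, whose quantifiers evaluate products in the finite groups from a class $\GG$, corresponds to the groups whose composition factors divide members of $\GG$~\cite{BIS90,EL03}. If the predicates $x\equiv 0\ (\mathrm{mod}\ n)$ are added, then only the groups formed by words of equal length matter~\cite{BCST92,Str94}.

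The complexity of testing these conditions on a DFA has been established one logic at a time. \PSpace-completeness was shown for $\FO(<)$ in~\cite{Ste85,CH91,Ber97} and for $\FO(<,\equiv)$ in~\cite{GSS08}. Brandl and Simon~\cite{BS15} obtained it for the property that all groups in a transformation monoid are abelian. The work closest to ours is that of Kurucz, Ryzhikov, Savateev and Zakharyaschev~\cite{KRSZ21,KRSZ22}. They proved that $\FO(<)$-, $\FO(<,\equiv)$- and $\FO(<,\MOD)$-definability are \PSpace-hard for minimal DFAs and in \PSpace{} for two-way nondeterministic automata (2NFAs). Their treatment of $\FO(<,\MOD)$ is specific to solvability, as it relies on the Kaplan--Levy criterion and the subgroups of $\mathrm{PSL}_2(p)$. Recent \PSpace-completeness results on the circuit complexity of regular languages~\cite{GM26} concern NFAs, for which hardness comes from the universality problem. We are not aware of an earlier classification for DFAs.

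\begin{table}[t]
\centering
\begin{tabular}{l|l|l}\toprule
condition on $\GG$ & complexity for DFAs & example\\
\midrule
not full & \PSpace-hard & all prime moduli except $3$\\
$\pi'$ dense & \PSpace-hard & any finite $\GG$\\
full, $\pi'$ infinite, not dense\, & not in \NL, not \PSpace-hard\, & \\
full, $\pi'$ finite, nonempty & \NL-complete & all prime moduli except $2$\\
full, $\pi'$ empty & trivial & all finite groups\\
\bottomrule
\end{tabular}
\smallskip
\caption{Deciding $\FO(<,\GG)$- and $\FO(<,\equiv,\GG)$-definability. Here $\pi$ is the set of primes dividing the order of some group in $\GG$, and $\pi'$ is the set of all other primes. The class $\GG$ is \emph{full} if every simple $\pi$-group divides a member of $\GG$. The set $\pi'$ is \emph{dense} if, for some $c$, it meets all intervals $[n,n^c]$ with $n\ge 2$.}
\label{tab:main}
\end{table}

\smallskip
\noindent
\emph{Our contribution} is the classification in Table~\ref{tab:main}, which covers every class $\GG$ (Theorem~\ref{thm:logic}). The results of~\cite{KRSZ21} are the cases where $\GG$ is empty or consists of all cyclic groups. They do not extend to all $\GG$. For example, suppose we take the modular quantifiers for all primes and then remove some of them. The problem is \NL-complete if we remove~$2$, \PSpace-complete if we remove only~$3$ or only~$5$, and \NL-complete again if we remove both $3$ and $5$ (Corollary~\ref{cor:mod}).

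We work with an arbitrary variety $\HH$ of finite groups, other than the variety of all groups, and ask whether the groups in the syntactic monoid belong to $\HH$. First, we characterise this property by forbidden permutation groups in the minimal DFA (Theorem~\ref{thm:crit}). Then we prove lower and upper bounds in terms of these groups (Theorems~\ref{thm:lower} and~\ref{thm:upper}). It follows that the problem is in \NL{} iff there are finitely many minimal groups outside $\HH$. It is \PSpace-hard \emph{whenever $\HH$ contains all abelian groups}, and no smaller variety can replace the abelian groups in this statement (Corollary~\ref{cor:var}). Finally, we give a \PSpace-algorithm for 2NFAs (Theorem~\ref{thm:2nfa}). It applies to each of our logics for which the problem for DFAs is in \PSpace.

\section{Preliminaries}

Unless stated otherwise, hardness refers to logspace many-one reductions. We use Savitch's theorem and the closure of \NL{} under complement~\cite{Imm88,Sze88}. A set $D\subseteq\mathbb N$ is \emph{dense} if there is $c$ such that $D\cap[n,n^c]\neq\emptyset$ for all $n\ge 2$. Finitely many exceptional $n$ can be absorbed by increasing $c$. So, if $D$ is not dense, then for every $c$ there are infinitely many $n$ with $D\cap[n,n^c]=\emptyset$.

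\subsection{Monoids, Groups and Varieties}

Apart from free ones, all semigroups and groups are finite. Permutations and relations act on the right and are composed from left to right. A \emph{group in} a subset $S$ of a semigroup is a subsemigroup that is contained in $S$ and is a group. We need the following standard fact:
\begin{equation}\label{lift}
\parbox{0.85\textwidth}{if a morphism maps a finite semigroup $S$ onto a group $G$, then it maps some group in $S$ onto $G$.}
\end{equation}
(Take $eSe$, for an idempotent $e$ in the minimal ideal of $S$.)

A group \emph{divides} $G$ if it is a homomorphic image of a subgroup of $G$. A \emph{variety} is a nonempty class of finite groups closed under divisors and finite direct products. It is \emph{proper} if some finite group lies outside it. For a set $\pi$ of primes, $\pi'$ is the set of the remaining primes. A \emph{$\pi$-group} is a group whose order has no divisor in $\pi'$, and $\Gpi$ is the variety of $\pi$-groups.

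A \emph{permutation group} $(X,G)$ is a group $G$ of permutations of a set $X$, and its \emph{degree} is $|X|$. In algorithms it is given by generators, of which $\log_2|G|\le|X|^2$ suffice. Let $\HH$ be a variety. We call $(X,G)$ \emph{$\HH$-critical} if $G\notin\HH$ but all intransitive subgroups of $G$ are in $\HH$, and we set
\[
D(\HH)=\{\,|X| \mid (X,G)\text{ is $\HH$-critical}\,\}.
\]
For every permutation group $(X,G)$ with $G\notin\HH$,
\begin{equation}\label{crit}
\parbox{0.85\textwidth}{there are a subgroup $K$ of $G$ and a $K$-invariant set $Y\subseteq X$ such that the restriction $(Y,K|_Y)$ is $\HH$-critical.}
\end{equation}
Indeed, choose $K$ and $Y$ with $K|_Y\notin\HH$ and $|Y|$ least possible. An intransitive subgroup of $K|_Y$ embeds in the product of its restrictions to its orbits, and these are in $\HH$ by the choice of $Y$.

A \emph{minimal non-$\HH$ group} is a group outside $\HH$ whose proper subgroups are all in $\HH$. Its regular action is $\HH$-critical. Conversely, any $\HH$-critical group has a minimal non-$\HH$ subgroup, which must be transitive. Counting groups up to isomorphism, we obtain:
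\begin{align}
\label{Dfin}
& \text{$D(\HH)$ is finite iff there are finitely many minimal non-$\HH$ groups;}\\
\label{Dpi}
& \text{$D(\Gpi)=\pi'$, as the minimal non-$\Gpi$ groups are the $\Z_p$ with $p\in\pi'$.}
\end{align}

\subsection{Automata and Classes of Languages}

We write $q\cdot w$ for the state of a DFA reached from $q$ by a word $w$. In a \emph{partial DFA}, $q\cdot w$ may be undefined, and we do not specify initial or accepting states. A partial DFA is \emph{injective} if every letter acts as a partial injection. A \emph{2NFA} is a nondeterministic automaton whose head may move left, move right or stay. As in~\cite{KRSZ21}, it starts on the first letter and accepts by leaving the input to the right in an accepting state.

The \emph{syntactic morphism} $\eta_\L$ of a regular language $\L\subseteq\Sigma^*$ sends a word to its action on the states of the minimal DFA for $\L$. Its image is the \emph{syntactic monoid} $M(\L)$. Thus, $\eta_\L(w)=\eta_\L(w')$ iff $ywz\in\L\Leftrightarrow yw'z\in\L$ for all $y,z\in\Sigma^*$. For a variety $\HH$, we consider two classes of regular languages:
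\begin{align*}
\CC(\HH)&=\{\L\mid\text{every group in $M(\L)$ belongs to $\HH$}\},\\
\CC_\equiv(\HH)&=\{\L\mid\text{for all $t\ge1$, every group in $\eta_\L(\Sigma^t)$ belongs to $\HH$}\}.
\end{align*}
Clearly, $\CC(\HH)\subseteq\CC_\equiv(\HH)$. For any morphism $\theta$ from $\Sigma^+$ to a finite semigroup and any $t\ge1$,
\begin{equation}\label{stable}
\parbox{0.85\textwidth}{each group in $\theta(\Sigma^t)$ is in $\theta(\Sigma^{tm})$ for all $m\ge1$, and $\theta(\Sigma^{tm})$ is a subsemigroup for some $m\ge1$.}
\end{equation}
The first claim holds as $K^m=K$ for a group $K$. For the second, take an idempotent power of $\theta(\Sigma^t)$ in the semigroup of subsets.

\subsection{Group Quantifiers}

Let $G=\{g_1,\dots,g_r\}$ be a group and $g\in G$. Formulas $\psi_1(x),\dots,\psi_r(x)$ label each position $x$ of a word by $g_j$, for the least $j$ such that $\psi_j(x)$ holds, or by $1$ if there is no such $j$. The formula $\mathsf Q^{G,g}x\,(\psi_1,\dots,\psi_r)$ says that the product of the labels, from left to right, is $g$. For a class $\GG$ of groups, $\FO(<,\GG)$ extends $\FO(<)$ with these quantifiers for all $G\in\GG$. The logic $\FO(<,\equiv,\GG)$ also has the predicates $x\equiv0\ (\mathrm{mod}\ n)$ for all $n$. For a set $P$ of primes, we put $\MOD_P=\{\Z_p\mid p\in P\}$. When $P$ is the set of all primes, $\FO(<,\MOD_P)$ has the same expressive power as $\FO(<,\MOD)$~\cite{STT95}.

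Let $\HH_\GG$ be the variety of groups each of whose composition factors divides a member of $\GG$. We use the following known consequence of the Krohn--Rhodes theorem; see~\cite{BIS90,EL03}, and~\cite{STT95} for cyclic groups:
\begin{equation}\label{BIS}
\text{a language is $\FO(<,\GG)$-definable iff it belongs to $\CC(\HH_\GG)$.}
\end{equation}
The version with $\equiv$ follows by the usual argument of cutting words into blocks (cf.~\cite{BCST92,Str94}), which we include for completeness.

\begin{lemma}\label{l:blocks}
A regular language is $\FO(<,\equiv,\GG)$-definable iff it is in $\CC_\equiv(\HH_\GG)$.
\end{lemma}
\begin{proof}
For $n\ge1$ and $y,z\in\Sigma^*$, regard $\L_{y,z}=\{w\in(\Sigma^n)^*\mid ywz\in\L\}$ as a language over the alphabet $\Sigma^n$. For fixed $n$, there are finitely many such languages. Their syntactic monoids are images of $M_n=\eta_\L((\Sigma^n)^*)$, and $M_n$ embeds in their product.

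$(\Rightarrow)$ Let $K$ be a group in $\eta_\L(\Sigma^t)$, and let $n$ be a multiple of $t$ and of all moduli in a sentence defining $\L$. By~\eqref{stable}, $K$ is in $M_n$. A position of $ywz$ is either one of the finitely many positions of $y$ and $z$, or is given by a letter of $w\in(\Sigma^n)^*$ and an offset below $n$. The offset determines the predicates $\equiv$. A group quantifier over positions becomes one over the letters of $w$, each labelled by the product of the labels of its $n$ positions. So every $\L_{y,z}$ is $\FO(<,\GG)$-definable, and $K\in\HH_\GG$ by~\eqref{BIS}.

$(\Leftarrow)$ Choose $n$ such that $\eta_\L(\Sigma^n)$ is a subsemigroup. It is an ideal of $M_n$ that omits at most the identity, so it contains every nontrivial group in $M_n$. By~\eqref{BIS}, each $\L_{\varepsilon,z}$ is $\FO(<,\GG)$-definable over $\Sigma^n$. Relativising quantifiers to the first positions of complete blocks of length $n$, we define $\L=\bigcup_{|z|<n}\L_{\varepsilon,z}\,z$ in $\FO(<,\equiv,\GG)$. \qed
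\end{proof}

\section{Criteria of Definability}

In this section, we express membership in $\CC(\HH)$ and $\CC_\equiv(\HH)$ in terms of the action of words on sets of states. This plays the role of~\cite[Theorem~1]{KRSZ21}. Let $Y$ be a set of states of a (partial) DFA $\A$. A word $w$ \emph{induces} a permutation $g$ of $Y$ if $y\cdot w=yg$ for all $y\in Y$. We say that $\A$ \emph{induces} a permutation group $(Y,G)$ if every element of $G$ is induced by some word. It does so \emph{evenly} if these words can be chosen to have the same positive length.

\begin{theorem}\label{thm:crit}
For any variety $\HH$ and any minimal DFA $\A$, we have\textup{:}
\begin{description}
\item[$(i)$] $\L(\A)\notin\CC(\HH)$ iff $\A$ induces a group outside $\HH$ iff $\A$ induces an $\HH$-critical group\textup{;}
\item[$(ii)$] $\L(\A)\notin\CC_\equiv(\HH)$ iff $\A$ evenly induces a group outside $\HH$ iff $\A$ evenly induces an $\HH$-critical group.
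\end{description}
\end{theorem}
\begin{proof}
In both items, the second equivalence follows from~\eqref{crit}. We prove the first, writing $\L=\L(\A)$.

$(\Rightarrow)$ A group $K\notin\HH$ in $M(\L)$ acts faithfully by permutations on the image $Y$ of its identity element. So $\A$ induces $(Y,K|_Y)$, with $K|_Y\cong K$. It does so evenly if $K$ is in $\eta_\L(\Sigma^t)$.

$(\Leftarrow)$ Suppose $\A$ induces $(Y,G)$ with $G\notin\HH$. The elements of $M(\L)$ whose restriction to $Y$ lies in $G$ form a semigroup $S$, and restriction maps $S$ onto $G$. By~\eqref{lift}, some group in $S$ is outside $\HH$. Now suppose that the inducing words all have length $t$, and take $m$ such that $\eta_\L(\Sigma^{tm})$ is a subsemigroup. Appending $m-1$ copies of the word that induces the identity, we see that $S\cap\eta_\L(\Sigma^{tm})$ is also mapped onto $G$. It remains to apply~\eqref{lift} to this semigroup. \qed
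\end{proof}

\section{Deciding Definability: Lower Bounds}

Cho and Huynh~\cite{CH91} distribute the parts of a computation over the points of a cycle of prime length. Kurucz et al.~\cite{KRSZ21} replace the cycle by the projective line with the action of $\mathrm{PSL}_2(p)$. We keep this idea, but isolate the property of the permutation group that makes it work. The main new step, Lemma~\ref{l:cover}, produces arbitrarily large groups with this property from a single group outside $\HH$.

\begin{theorem}\label{thm:lower}
Let $\HH$ be a proper variety and $\CC$ any class with $\CC(\HH)\subseteq\CC\subseteq\CC_\equiv(\HH)$. Deciding whether $\L(\A)\in\CC$, for a minimal DFA $\A$ over $\{a,b\}$, is
\begin{description}
\item[$(i)$] \PSpace-hard if, for some set $\pi$ of primes, $\HH$ contains all cyclic $\pi$-groups but not all $\pi$-groups\textup{;}
\item[$(ii)$] \PSpace-hard if the set of primes $p$ with $\Z_p\notin\HH$ is dense\textup{;}
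\item[$(iii)$] \PSpace-hard under logspace reductions with polynomial advice if $D(\HH)$ is dense\textup{;}
\item[$(iv)$] not in \NL{} if $D(\HH)$ is infinite\textup{;}
\item[$(v)$] \NL-hard in all cases.
\end{description}
\end{theorem}
\begin{proof}
We represent computations in the style of propositional planning~\cite{Byl94}. A \emph{$k$-system} $\Sys=(V,\boldsymbol s,\boldsymbol e,R)$ consists of a finite set $V$ of values, vectors $\boldsymbol s,\boldsymbol e\in V^k$, and a set $R$ of rules. A \emph{rule} is a partial function $\rho$ from $\{1,\dots,k\}$ to $V\times V$. It is applicable to a vector if, whenever $\rho(i)=(v,v')$, the $i$th coordinate is $v$. Its application changes each such coordinate to the corresponding $v'$ and keeps the others. We call $\Sys$ \emph{solvable} if some sequence of rules transforms $\boldsymbol s$ into $\boldsymbol e$.

All our Turing machines have a read-only binary input and one work tape over $\{0,1\}$. For an input $x$, let $\ell(x)=\lceil\log_2(|x|+2)\rceil$.

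\begin{lemma}\label{l:sim}
Given a nondeterministic Turing machine $T$, an input $x$ and $k\ge1$ in unary, one can construct in logarithmic space a $k$-system $\Sys(T,x,k)$ that is solvable iff $T$ has an accepting computation on $x$ within $k\cdot\ell(x)$ work cells.
\end{lemma}
\begin{proof}
Split the cells into $k$ blocks of length $\ell(x)$, one per coordinate. A value is either a special symbol $\top$ or the content of a block, possibly marked with a state and the positions of the input head and of the work head in the block. There are polynomially many values. A configuration is a vector with exactly one marked coordinate, and $\boldsymbol s$ is the initial configuration. A move of $T$ reads and changes at most two coordinates, so polynomially many rules describe all moves. We add rules that change a value marked with an accepting state to $\top$. For all $i\neq j$ and $v\in V$, we also add the rule $\{i\mapsto(\top,\top),\ j\mapsto(v,\top)\}$. Finally, $\boldsymbol e=(\top,\dots,\top)$. \qed
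\end{proof}

A \emph{$k$-coloured group} $\Gamma=(X,G,\lambda)$ is a permutation group $(X,G)$ with a map $\lambda\colon X\to\{1,\dots,k\}$. We call $\Gamma$ \emph{$\HH$-tight} if, for every subgroup $S$ of $G$ with $S\notin\HH$, each orbit of $S$ has points of all $k$ colours.

Given $\Gamma$ and a $k$-system $\Sys$, we define an injective partial DFA $\B(\Sys,\Gamma)$ with states $X\times V$. Its letters are the rules $\rho\in R$, the given generators $g$ of $G$, and a letter $\natural$ that fixes all states. The other transitions are
\begin{align*}
(x,v)\cdot\rho&=(x,v) && \text{if $\rho(\lambda(x))$ is undefined,}\\
(x,v)\cdot\rho&=(x,v') && \text{if $\rho(\lambda(x))=(v,v')$,}\\
(x,\boldsymbol e_{\lambda(x)})\cdot g&=(xg,\boldsymbol s_{\lambda(xg)}).
\end{align*}

\begin{lemma}\label{l:B}
$(a)$ If $\Sys$ is solvable, then $\B(\Sys,\Gamma)$ evenly induces a copy of $G$.

$(b)$ If $\Gamma$ is $\HH$-tight and $\B(\Sys,\Gamma)$ induces a group outside $\HH$, then $\Sys$ is solvable.
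\end{lemma}
\begin{proof}
$(a)$ Let $u\in R^*$ transform $\boldsymbol s$ into $\boldsymbol e$. For each generator $g$, the word $ug$ acts on $\{(x,\boldsymbol s_{\lambda(x)})\mid x\in X\}$ as $g$ acts on $X$. Products of these words induce all of $G$, and we pad them with $\natural$ to a common length.

$(b)$ Suppose $(Y,K)$ is induced and $K\notin\HH$. Let $W$ be the monoid of words that induce an element of $K$ on $Y$. Let $h$ be the morphism from words to $G$ that sends each generator to itself and all other letters to $1$. Then the first coordinate of $(x,v)\cdot w$, if defined, is $x\,h(w)$. The set $S=h(W)$ is a subgroup of $G$.

We claim that $K$ is an image of $S$. On a fibre $\{x\}\times V$, every letter either is the identity or is defined on at most one state. The same is then true of every word. If $w\in W$ and $h(w)=1$, then $w$ permutes $Y\cap(\{x\}\times V)$ for each $x$, and so it fixes $Y$ pointwise. Now let $w,w'\in W$ satisfy $h(w)=h(w')$, and take $w''\in W$ with $h(w'')=h(w)^{-1}$. Both $ww''$ and $w'w''$ fix $Y$ pointwise, so $w$ and $w'$ induce the same permutation. This proves the claim, and hence $S\notin\HH$.

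In particular, $S$ is nontrivial, so some $w\in W$ contains a generator. Write $ww=w_1\,g\,u\,g'\,w_2$, where $g,g'$ are generators and $u$ contains none. The projection $Y_0$ of $Y$ to $X$ is nonempty and $S$-invariant. For $\gamma=h(w_1g)$, the set $Y_0\gamma$ is therefore invariant under $\gamma^{-1}S\gamma\notin\HH$. By tightness, it has points of all colours. As $ww$ is defined on $Y$, the word $ug'$ is defined on
\[
Y\cdot w_1g=\{(x,\boldsymbol s_{\lambda(x)})\mid x\in Y_0\gamma\}.
\]
So $u$ takes $(x,\boldsymbol s_{\lambda(x)})$ to $(x,\boldsymbol e_{\lambda(x)})$ for all $x\in Y_0\gamma$. Since every colour occurs, the sequence of rules in $u$ transforms $\boldsymbol s$ into $\boldsymbol e$. \qed
\end{proof}

Next, we pass to minimal DFAs over two letters. For aperiodicity, binary encodings and injective automata were used in~\cite{Ber97} and~\cite{BMMW00}, respectively.

\begin{lemma}\label{l:binary}
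Given an injective partial DFA $\B$, one can construct in logarithmic space a minimal DFA $\A$ over $\{a,b\}$ such that, up to isomorphism,
\begin{description}
\item[$(a)$] every group evenly induced by $\B$ is evenly induced by $\A$\textup{;}
\item[$(b)$] every nontrivial group induced by $\A$ is induced by $\B$.
\end{description}
\end{lemma}
\begin{proof}
For each pair $q,q'$ of states of $\B$, add a letter that sends $q$ to $q'$ and is undefined elsewhere. By injectivity, a word containing such a letter is defined on at most one state. Add also two letters that fix all states. Now $\B$ is strongly connected and injective, and it induces the same nontrivial groups as before. List its letters as $c_1,\dots,c_r$, where $c_1$ and $c_r$ fix all states.

The states of $\A$ are a sink and the pairs $(q,\phi)$, where $q$ is a state of $\B$ and the \emph{phase} $\phi$ is one of $0,\alpha_0,\dots,\alpha_r,\beta_1,\dots,\beta_{r+1}$. For $1\le j\le r$, we put
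\begin{align*}
&(q,0)\cdot b=(q,\alpha_0), && (q,\alpha_{j-1})\cdot a=(q,\alpha_j), && (q,\alpha_j)\cdot b=(q\cdot c_j,\beta_j),\\
&(q,\beta_j)\cdot a=(q,\beta_{j+1}), && (q,\beta_{r+1})\cdot b=(q,0).
\end{align*}
All transitions not defined in this way go to the sink. One state of phase $0$ is chosen as the initial and the only accepting state. The paths from phase $0$ to phase $0$ are labelled by products of the \emph{code words} $ba^jba^{r+1-j}b$, and the $j$th code word acts on phase $0$ as $c_j$ does in $\B$. All code words have the same length, which gives $(a)$.

Every non-sink state lies on a path between two states of phase $0$ labelled by the code of $c_1$ or $c_r$. As $\B$ is strongly connected, these states are all reachable from each other. The sink is reachable too. Neither $a$ nor $b$ sends two distinct states to the same non-sink state. So a word accepted from one state is rejected from all the others, and $\A$ is minimal.

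For $(b)$, let $\A$ induce a nontrivial group $(Y,K)$. All words fix the sink, so we may assume that it is not in $Y$. Some nonempty word permutes $Y$, and so there are arbitrarily long words that fix $Y$ pointwise. Any sufficiently long path avoiding the sink reads $bb$, and it can do so only when passing through the phases $\beta_{r+1},0,\alpha_0$. Hence there is a word $zy$ fixing $Y$ pointwise, where $z$ ends with $b$ and $y$ begins with $b$, and all states in $Y'=Y\cdot z$ have phase $0$. The words $z$ and $y$ give mutually inverse bijections between $Y$ and $Y'$. If $u$ induces an element of $K$, then $yuz$ induces the corresponding permutation of $Y'$, and it is a product of code words. Decoding these products, we see that $\B$ induces a copy of $K$. \qed
\end{proof}

Given a $k$-system $\Sys$ and a nonempty list $\boldsymbol\Gamma$ of $k$-coloured groups, take the disjoint union of the $\B(\Sys,\Gamma)$, for $\Gamma$ in $\boldsymbol\Gamma$, over pairwise disjoint alphabets. A nonempty word is defined in at most one component. So any nontrivial group induced by the union is induced by a component. Let $\A(\Sys,\boldsymbol\Gamma)$ be the result of applying Lemma~\ref{l:binary} to the union; it is computable from $\Sys$ and $\boldsymbol\Gamma$ in logarithmic space. Call $\boldsymbol\Gamma$ \emph{suitable} if all its members are $\HH$-tight and at least one of them is outside $\HH$. By Theorem~\ref{thm:crit} and Lemmas~\ref{l:B} and~\ref{l:binary}, the language of $\A(\Sys,\boldsymbol\Gamma)$ is then outside $\CC_\equiv(\HH)$ if $\Sys$ is solvable, and in $\CC(\HH)$ otherwise. Thus,
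\begin{equation}\label{red}
\text{if $\boldsymbol\Gamma$ is suitable, then $\L(\A(\Sys,\boldsymbol\Gamma))\in\CC$ iff $\Sys$ is not solvable.}
\end{equation}

Let $Z\in\PSpace$, and let $T$ accept the complement of $Z$ within $k=k(|x|)\ge2$ cells, for a polynomial $k$. Then $x\in Z$ iff $\Sys(T,x,k)$ is not solvable. So, for \PSpace-hardness, it is enough to compute a suitable list of $k$-coloured groups from $1^k$ in logarithmic space. Item $(i)$ is therefore a consequence of the next lemma. It uses a monomial representation, and is related in spirit to the classical fact that $F/[N,N]$ is torsion-free for a normal subgroup $N$ of a free group $F$~\cite{Hig55}.

\begin{lemma}\label{l:cover}
Suppose $\HH$ contains all cyclic $\pi$-groups but not all $\pi$-groups. Then an $\HH$-tight $k$-coloured group outside $\HH$, of degree $O(k)$, is computable from $1^k$ in logarithmic space.
\end{lemma}
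\begin{proof}
Consider the pairs $(G,A)$, where $G\notin\HH$ is a $\pi$-group and $A$ is an abelian normal subgroup of $G$, possibly trivial. Fix such a pair with the least index $|G:A|$. All abelian $\pi$-groups are in $\HH$, so $A\ne G$. Take a prime $p$ dividing $|G:A|$; then $p\in\pi$. By Cauchy's theorem, there are a subgroup $C$ with $A\le C\le G$ and a morphism $\chi$ from $C$ onto $\Z_p$ with kernel $A$. Choose representatives of the cosets $Cx$, with $1$ representing $C$. Define $\nu\colon G\to\Z_p$ by $\nu(yt)=\chi(y)$, for $y\in C$ and a representative $t$. Then
\begin{equation}\label{nu}
\nu(1)=0\quad\text{and}\quad \nu(yx)=\chi(y)+\nu(x),\quad\text{for all $y\in C$, $x\in G$.}
\end{equation}
None of these choices depends on $k$.

Let $q$ be the least power of $p$ with $q\ge\max(k,p)$, and let $X=G\times\Z_q$. We colour $X$ by $\lambda(x,i)=\min(i+1,k)$, for $0\le i<q$. For $g\in G$ and $f\colon G\to\Z_q$, let $[g,f]$ be the permutation $(x,i)\mapsto(xg,\,i+f(x))$ of $X$. We have
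\begin{equation}\label{prod}
[g,f]\,[g',f']=[gg',\ x\mapsto f(x)+f'(xg)].
\end{equation}
Hence the following two conditions on $[g,f]$ are preserved by products:
\begin{equation}\label{adm}
f(yx)=f(x),\qquad f(x)\equiv\nu(xg)-\nu(x)\ \ (\mathrm{mod}\ p),\qquad\text{for $y\in C$, $x\in G$.}
\end{equation}
For $g\in G$, let $f_g(x)\in\{0,\dots,p-1\}$ be the residue of $\nu(xg)-\nu(x)$. By~\eqref{nu}, $[g,f_g]$ satisfies~\eqref{adm}. Let $E$ be the group generated by the $[g,f_g]$, for $g\in G$. All its elements satisfy~\eqref{adm}, and $(X,E,\lambda)$ is computable in logarithmic space.

The morphism $\varphi\colon[g,f]\mapsto g$ maps $E$ onto $G$, so $E\notin\HH$. Its kernel is a $p$-group, so $E$ is a $\pi$-group. If $g\in A$, then $xg=(xgx^{-1})x\in Cx$ for all $x$. By~\eqref{prod} and~\eqref{adm}, the elements of $\varphi^{-1}(A)$ therefore multiply as $[g,f][g',f']=[gg',f+f']$. So $\varphi^{-1}(A)$ is an abelian normal subgroup of $E$.

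To prove tightness, let $S\le E$ and $S\notin\HH$. Then $S$ is a $\pi$-group with the abelian normal subgroup $S\cap\varphi^{-1}(A)$ of index $|\varphi(S)A:A|$. By the choice of $(G,A)$, this index is at least $|G:A|$, and so $\varphi(S)A=G$. It follows that every orbit of $S$ contains a point $(x,i)$ with $x\in A$. It also follows that $S$ contains some $[g,f]$ with $g\in C$ and $\chi(g)=1$. By~\eqref{adm} and~\eqref{nu}, $f$ has a constant value $d$ on $C$, and $d\equiv\nu(g)-\nu(1)=1\ (\mathrm{mod}\ p)$. Since $xg^j\in C$ for all $j\ge0$, we obtain
\[
(x,i)\,[g,f]^j=(xg^j,\ i+jd).
\]
As $d$ is invertible modulo $q$, the second coordinate takes all values in $\Z_q$. So the orbit has points of all colours. \qed
\end{proof}

$(ii)$ Let $c$ witness density. For every prime $p\in[k,k^c]$, take $\Z_p$ in its regular action, with a colouring that uses all $k$ colours. Each of these groups is $\HH$-tight, as its only nontrivial subgroup is transitive. One of them is outside $\HH$, so the list is suitable. The reduction need not know which one it is.

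$(iii)$ An $\HH$-critical group of degree at least $k$, with a colouring that uses all $k$ colours, forms a suitable list on its own. If $D(\HH)$ is dense, there is such a group of degree polynomial in $k$, and we supply it as advice.

$(iv)$ Here we diagonalise; compare the space lower bounds for intersections of $k$ automata in~\cite{Weh14}. Suppose the problem is in \NL. Let $Z$ be the set of strings $x$ that encode a triple $(T,1^k,\Gamma)$, with $\Gamma$ a $k$-coloured group, such that the language of $\A(\Sys(T,x,k),\Gamma)$ is in $\CC$. This DFA is computable from $x$ in logarithmic space, so $Z\in\NL$. Take a nondeterministic machine $T_0$ accepting $Z$ and a constant $c$ such that all computations of $T_0$ on any $x$ stay within $c\cdot\ell(x)$ cells. As $D(\HH)$ is infinite, the observation in $(iii)$ gives a suitable $c$-coloured group $\Gamma_0$. Let $x_0$ encode $(T_0,1^c,\Gamma_0)$. By~\eqref{red}, $x_0\in Z$ iff $\Sys(T_0,x_0,c)$ is not solvable. By Lemma~\ref{l:sim}, the latter holds iff $x_0\notin Z$, which is a contradiction.

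$(v)$ Any fixed permutation group outside $\HH$, with one colour, is suitable. Solvability of $1$-systems includes reachability in directed graphs, whose complement is \NL-hard. It remains to use~\eqref{red}. \qed
\end{proof}

\section{Deciding Definability of DFAs in Small Space}

If the critical groups are small, we can search for them in the way one searches for forbidden patterns~\cite{CH91,GSS08,FJ18}.

\begin{theorem}\label{thm:upper}
Let $\HH$ be a variety and $\CC\in\{\CC(\HH),\CC_\equiv(\HH)\}$. Deciding whether $\L(\A)\in\CC$, for any DFA $\A$, is
\begin{description}
\item[$(i)$] in \NL{} if $D(\HH)$ is finite\textup{;}
\item[$(ii)$] not \PSpace-hard if $D(\HH)$ is not dense and membership of permutation groups in $\HH$ is decidable in \PSpace{} with polynomial advice.
\end{description}
\end{theorem}
\begin{proof}
Let $\A$ have size $n$, and write $q\sim q'$ if the same words are accepted from $q$ and $q'$. Reachability of a state, $\not\sim$ and $\sim$ are all in \NL. Let $G$ be a permutation group on $\{1,\dots,m\}$ with generators $g_0=1,g_1,\dots,g_r$. The minimal DFA for $\L(\A)$ induces $G$, up to renaming the points, iff there are reachable, pairwise inequivalent states $q_1,\dots,q_m$ of $\A$ and words $u_0,\dots,u_r$ such that
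\[
q_i\cdot u_j\sim q_{ig_j},\quad\text{for all $i$ and $j$.}
\]
It induces $G$ evenly iff the $u_j$ can be chosen of the same positive length, because their products can be padded with $u_0$. We guess the $q_i$ and then guess the $u_j$ letter by letter, in lockstep in the even case. Only the $q_i$ and the $m(r+1)$ current states are stored. So both conditions can be checked in nondeterministic space $O(m(r+1)\log n)$.

$(i)$ There are finitely many $\HH$-critical groups up to renaming the points. By Theorem~\ref{thm:crit}, the complement of our problem is in \NL, and so is the problem itself.

$(ii)$ We can enumerate all lists of at most $m^2$ permutations of fewer than $m$ points, select those generating a group outside $\HH$, and apply the test above to them. By Savitch's theorem, we obtain a constant $d\ge2$, advice strings $\sigma_m$ with $|\sigma_m|\le m^d$ for $m\ge2$, and a deterministic algorithm with the following property. Given $\A$, $1^m$ and $\sigma_m$, it decides in space $O((m+\log n)^d)$ whether the minimal DFA induces a group outside $\HH$ of degree less than $m$ (evenly, if $\CC=\CC_\equiv(\HH)$).

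Let $Z$ consist of the strings $x$ that encode a triple $(T,1^m,\sigma)$, followed by padding, such that the deterministic machine $T$ does not accept $x$ within $|x|$ cells. Then $Z\in\PSpace$. Suppose $F$ is a logspace reduction of $Z$ to our problem, with $|F(x)|\le|x|^e$ for $|x|\ge2$. Let $T_0$ be the machine that, on such an input $x$, runs the algorithm on $F(x)$, $1^m$ and $\sigma$, and accepts iff no group is found. It recomputes the bits of $F(x)$ when needed, so for $\sigma=\sigma_m$ it uses $O((m+\log|x|)^d)$ cells.

Take a sufficiently large $m$ with $D(\HH)\cap[m,m^{e(d+1)}]=\emptyset$. Let $x_0$ encode $(T_0,1^m,\sigma_m)$, padded to length $m^{d+1}$. Then $T_0$ uses at most $|x_0|$ cells on $x_0$. The DFA $F(x_0)$ has at most $m^{e(d+1)}$ states, so every $\HH$-critical group induced by its minimal DFA has degree less than $m$. By Theorem~\ref{thm:crit}, $T_0$ accepts $x_0$ iff $\L(F(x_0))\in\CC$, that is, iff $x_0\in Z$. This contradicts the definition of $Z$. \qed
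\end{proof}

\section{Deciding Definability of 2NFAs in \PSpace}

The minimal DFA for the language of a 2NFA can be exponentially large, and so can the degrees of the groups it induces. We show that the groups in its transition monoid are nevertheless quotients of permutation groups of linear degree.

\begin{theorem}\label{thm:2nfa}
Let $\HH$ be a variety and $\CC\in\{\CC(\HH),\CC_\equiv(\HH)\}$.
\begin{description}
\item[$(i)$] Suppose that, given permutation groups $N\trianglelefteq G$, one can decide in \PSpace{} whether $G/N\in\HH$. Then deciding whether $\L(\A)\in\CC$, for any 2NFA $\A$, is in \PSpace.
\item[$(ii)$] If $\HH$ is proper, then this problem is \PSpace-hard already for NFAs.
\end{description}
\end{theorem}
\begin{proof}
$(i)$ Let $\A$ have a set $Q$ of $n$ states, and let $\L=\L(\A)$. As in~\cite{Bir89,KRSZ21}, the \emph{behaviour} $\bh(w)$ of $w\in\Sigma^+$ consists of four relations $\blr,\bll,\brl,\brr$ on $Q$. The relation $\blr$ contains $(q,q')$ if $\A$, started in $q$ on the leftmost letter of $w$, can first leave $w$ to the right and in state $q'$. The other three are defined likewise, with the first symbol naming the starting end and the second the exit. For $g=\bh(u)$ and $h=\bh(v)$, the behaviour $gh=\bh(uv)$ is given by
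\begin{align*}
\blr(gh)&=\blr(g)\,I\,\blr(h), & \bll(gh)&=\bll(g)\cup\blr(g)\,I\,\bll(h)\,\brl(g),\\
\brl(gh)&=\brl(h)\,J\,\brl(g), & \brr(gh)&=\brr(h)\cup\brl(h)\,J\,\brr(g)\,\blr(h),
\end{align*}
where $I=(\bll(h)\,\brr(g))^*$ and $J=(\brr(g)\,\bll(h))^*$. So $B=\bh(\Sigma^+)$ is a semigroup whose elements have $4n^2$ bits and are multiplied in polynomial time. As $\bh(w)$ determines whether $w\in\L$, there is a morphism $\theta$ from $B$ onto $\eta_\L(\Sigma^+)$ with $\theta(\bh(w))=\eta_\L(w)$.

\begin{lemma}\label{l:small}
Every group $K$ in $B$ acts faithfully on a set of at most $2n$ points. The permutation of $g\in K$ is computable in polynomial time from $g$ and the identity $e$ of $K$.
\end{lemma}
\begin{proof}
Let $g\in K$. From $g=eg$ and $e=gg^{-1}$, we get $\bll(g)\supseteq\bll(e)\supseteq\bll(g)$. Similarly, $g=ge$ and $e=g^{-1}g$ give $\brr(g)=\brr(e)$. Hence $I$ and $J$ are the same for all products in $K$. So the maps that send $g$ to $\blr(g)I$ and to the converse of $\brl(g)J$ are morphisms from $K$ to the monoid of relations on $Q$. Together they determine $g$, because $\blr(g)=\blr(g)I\,\blr(e)$ and $\brl(g)=\brl(g)J\,\brl(e)$.

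It remains to give a faithful action on at most $n$ points for any group of relations on $Q$. This is classical~\cite{MP69}, and we recall a construction. Let $E$ be the identity of the group and $\mathcal F=\{UE\mid U\subseteq Q\}$. Each $R$ in the group acts on $\mathcal F$ by the union-preserving bijection $U\mapsto UR$. So it permutes the \emph{irreducible} members of $\mathcal F$, which are the nonempty members that are not unions of smaller ones. They are among the $n$ sets $qE$, for $q\in Q$, and can be found in polynomial time. Every member of $\mathcal F$ is a union of irreducible ones. Thus, if $R$ fixes all of these, then $qR=(qE)R=qE$ for all $q$, that is, $R=E$. \qed
\end{proof}

In particular, every group in $B$ is generated by at most $4n^2$ elements. Every nontrivial group in $M(\L)$ lies in $\eta_\L(\Sigma^+)$. So, by~\eqref{lift}, $\L\notin\CC(\HH)$ iff
\begin{equation}\label{test}
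\parbox{0.85\textwidth}{there are $g_0,\dots,g_r\in B$, with $r\le 4n^2$, that generate a group $K$ with identity $g_0$ and $\theta(K)\notin\HH$.}
\end{equation}
Moreover, $\L\notin\CC_\equiv(\HH)$ iff~\eqref{test} holds with all the $g_j$ in the same set $\bh(\Sigma^t)$. Indeed, if it does, then padding products of the $g_j$ with $g_0$ gives $K\subseteq\bh(\Sigma^{tm})$ for some $m$, and so $\theta(K)\subseteq\eta_\L(\Sigma^{tm})$. Conversely, let $G\notin\HH$ be a group in $\eta_\L(\Sigma^t)$. By~\eqref{stable}, we may assume that $\bh(\Sigma^t)$ is a subsemigroup, and then we apply~\eqref{lift} to $\theta^{-1}(G)\cap\bh(\Sigma^t)$.

Our algorithm runs through all tuples $g_0,\dots,g_r$ of quadruples of relations. It checks that they are behaviours of words, of equal length if required, by guessing the words letter by letter. Membership in the subsemigroup generated by given behaviours is checked by guessing a product factor by factor. By Savitch's theorem, both tests are in \PSpace. Hence so is any fixed first-order property of $B$ and such subsemigroups. This covers the requirement that $K$ is a group with identity $g_0$. It also covers the equality $\theta(g)=\theta(g_0)$, which says that, for all $s,s'$ in $B$ with an identity adjoined, $sgs'$ is accepting iff $sg_0s'$ is.

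Let $N$ be the kernel of $\theta$ on $K$. To find generators of $N$, we enumerate the elements $g\in K$ with $\theta(g)=\theta(g_0)$ and store each one that is not generated by those already stored. Each new element at least doubles the subgroup generated so far, so polynomially many are stored. By Lemma~\ref{l:small}, we convert $K$ and $N$ into permutation groups, and test whether $K/N\cong\theta(K)$ is in $\HH$.

$(ii)$ We follow the method of Hunt and Rosenkrantz~\cite{HR78} and reduce from universality of NFAs, which is \PSpace-complete~\cite{SM73}. Fix $G\notin\HH$ and regard it as an alphabet disjoint from $\Sigma\cup\{\sharp\}$. Let $W\subseteq G^*$ be the set of words with product $1$. Given an NFA $\B$ over $\Sigma$, construct an NFA for $\L=\L(\B)\,\sharp\,G^*\cup\Sigma^*\sharp\,W$. If $\L(\B)=\Sigma^*$, then $\L=\Sigma^*\sharp\,G^*$ is $\FO(<)$-definable, and so $\L\in\CC(\HH)$. If some $w\in\Sigma^*$ is not in $\L(\B)$, consider the states of the minimal DFA for $\L$ reached by the words $w\sharp g$, for $g\in G$. The letters in $G$ induce the regular action of $G$ on them, so $\L\notin\CC_\equiv(\HH)$ by Theorem~\ref{thm:crit}. \qed
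\end{proof}

\section{The Classification}

We now derive the results announced in the introduction, beginning with varieties.

\begin{corollary}\label{cor:var}
For DFAs, the following hold, also with $\CC_\equiv(\HH)$ in place of $\CC(\HH)$\textup{:}
\begin{description}
\item[$(i)$] For a proper variety $\HH$, membership in $\CC(\HH)$ is \NL-complete if there are finitely many minimal non-$\HH$ groups, and is not in \NL{} otherwise.
\item[$(ii)$] For a variety $\HH_0$, membership in $\CC(\HH)$ is \PSpace-hard for all proper varieties $\HH\supseteq\HH_0$ iff $\HH_0$ contains all abelian groups.
\end{description}
\end{corollary}
\begin{proof}
$(i)$ follows from~\eqref{Dfin}, Theorem~\ref{thm:lower}~$(iv)$,~$(v)$ and Theorem~\ref{thm:upper}~$(i)$.

$(ii)$ For $(\Leftarrow)$, use Theorem~\ref{thm:lower}~$(i)$ with $\pi$ the set of all primes. For $(\Rightarrow)$, suppose $\Z_q\notin\HH_0$ for a prime power $q$. The groups with no element of order $q$ form a proper variety $\HH\supseteq\HH_0$, and $\Z_q$ is the only minimal non-$\HH$ group. By $(i)$, the problem for $\HH$ is in \NL, and $\NL\ne\PSpace$. \qed
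\end{proof}

For example, the problem is \PSpace-complete, for both DFAs and 2NFAs, when $\HH$ consists of the nilpotent groups, or of the solvable groups of derived length at most a fixed $d\ge1$. Here the assumption of Theorem~\ref{thm:2nfa}~$(i)$ is verified by computing the lower central or derived series.

For a class $\GG$ of groups, let $\pi$ be the set of primes that divide the order of some member of $\GG$. Recall that $\GG$ is \emph{full} if every simple $\pi$-group divides a member of $\GG$.

\begin{theorem}\label{thm:logic}
Let $\GG$ be any class of finite groups and $\lang\in\{\FO(<,\GG),\FO(<,\equiv,\GG)\}$. Deciding $\lang$-definability of $\L(\A)$, for a DFA $\A$, is
\begin{description}
\item[$(i)$] \PSpace-hard if $\GG$ is not full or $\pi'$ is dense\textup{;}
\item[$(ii)$] neither in \NL{} nor \PSpace-hard if $\GG$ is full and $\pi'$ is infinite but not dense\textup{;}
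\item[$(iii)$] \NL-complete if $\GG$ is full and $\pi'$ is finite and nonempty\textup{;}
\item[$(iv)$] trivial if $\GG$ is full and $\pi'=\emptyset$.
\end{description}
The lower bounds hold for minimal DFAs over two letters. Moreover, the problem is in \PSpace{} for 2NFAs iff it is in \PSpace{} for DFAs iff one can decide in \PSpace{} whether a given simple permutation group divides a member of $\GG$.
\end{theorem}
\begin{proof}
By~\eqref{BIS} and Lemma~\ref{l:blocks}, we are deciding membership in $\CC(\HH)$ or $\CC_\equiv(\HH)$, for $\HH=\HH_\GG$. This variety contains all cyclic $\pi$-groups and is contained in $\Gpi$, with equality iff $\GG$ is full. So $(i)$ follows from Theorem~\ref{thm:lower}~$(i)$ and~$(ii)$.

Let $\GG$ be full. Then $D(\HH)=\pi'$ by~\eqref{Dpi}. Membership of a permutation group in $\Gpi$ is decided by computing its order, given as advice the primes in $\pi$ up to its degree. Hence $(ii)$ follows from Theorems~\ref{thm:lower}~$(iv)$ and~\ref{thm:upper}~$(ii)$, and $(iii)$ from Theorems~\ref{thm:lower}~$(v)$ and~\ref{thm:upper}~$(i)$. In case $(iv)$, all regular languages are $\lang$-definable.

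For the last claim, suppose the problem is in \PSpace{} for DFAs, and let $G$ be a simple permutation group. It acts faithfully on any orbit with more than one point. Make such an orbit into a DFA whose letters are the generators and the identity, with one point as the initial and only accepting state. This DFA is minimal, has transition monoid $G$ and induces $G$ evenly. So its language is $\lang$-definable iff $G\in\HH$, that is, iff $G$ divides a member of $\GG$.

Now suppose that the latter is decidable in \PSpace. By Luks' theorem~\cite{Luk87}, the composition factors of a permutation group can be computed in polynomial time, each as a permutation group. By the Jordan--H\"older theorem, $G/N\in\HH$ iff $G$ and $N$ have the same number of composition factors outside $\HH$. So the problem is in \PSpace{} for 2NFAs by Theorem~\ref{thm:2nfa}~$(i)$, and hence also for DFAs. \qed
\end{proof}

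If $\GG$ is finite, then $\pi'$ is dense by Bertrand's postulate, and the problem is \PSpace-complete for both DFAs and 2NFAs. If $\lang$ extends $\FO(<,\MOD)$, then $\pi'=\emptyset$, and the problem is \PSpace-hard unless $\lang$ defines all regular languages. For modular quantifiers, the cases in \NL{} can be listed explicitly.

\begin{corollary}\label{cor:mod}
Let $P$ be a set of primes and $\lang\in\{\FO(<,\MOD_P),\FO(<,\equiv,\MOD_P)\}$. Deciding $\lang$-definability for DFAs is in \NL{} iff $P'$ is finite and includes $\{2\}$ or $\{3,5\}$, in which case it is \NL-complete. In all other cases where $P$ or $P'$ is finite, it is \PSpace-complete.
\end{corollary}
\begin{proof}
The class $\MOD_P$ is full iff there is no nonabelian simple $P$-group. By Theorem~\ref{thm:logic}, it is enough to show that, for finite $P'$, there is no such group iff $2\in P'$ or $3,5\in P'$.

Every nonabelian simple group has even order~\cite{FT63}. By Thompson's list of minimal simple groups~\cite[Corollary~1]{Tho68}, it also has a divisor of the form $\mathrm{PSL}_2(q)$, $\mathrm{PSL}_3(3)$ or $\mathrm{Sz}(2^r)$ with odd $r$. So its order is divisible by $3$ or $5$. This gives $(\Leftarrow)$.

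For $(\Rightarrow)$, suppose $P$ contains $2$ and one of $3$ and $5$. Take an odd prime $r$ greater than all members of $P'$. The simple groups $\mathrm{PSL}_2(2^r)$ and $\mathrm{Sz}(2^r)$ have orders
\[
2^r(4^r-1)\qquad\text{and}\qquad 4^r(4^r+1)(2^r-1).
\]
If an odd prime $p$ divides one of them, then the order of $2$ modulo $p$ divides $4r$. Either this order is a multiple of $r$, and so $p>r$ and $p\in P$, or it divides $4$, and so $p\in\{3,5\}$. As $r$ is odd, $5$ does not divide the first number and $3$ does not divide the second. Thus, $\mathrm{PSL}_2(2^r)$ is a $P$-group if $3\in P$, and $\mathrm{Sz}(2^r)$ is a $P$-group if $5\in P$. \qed
\end{proof}

Case $(ii)$ of Theorem~\ref{thm:logic} also occurs: take $\GG=\MOD_P$, where $P'$ is infinite, contains $2$ and is not dense.

\section{Further Research}

For the varieties that come from logics, Theorem~\ref{thm:logic} characterises \PSpace-hardness under logspace reductions. For an arbitrary variety with dense $D(\HH)$, we have shown hardness only with advice, and we do not know when the advice can be removed beyond the cases in Theorem~\ref{thm:lower}~$(i)$ and~$(ii)$. Another question concerns ontology-mediated queries in linear temporal logic, whose rewritability is reduced to definability in~\cite{KRSZ22}. It would be interesting to find out whether the drop in complexity for odd moduli survives for any natural class of such queries.

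\end{document}
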